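# Proofs and Refutations for Dependent Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\lambda^{\mathrm{PRK}}$-calculus of Barenbaum and Freund interprets classical logic by means of strong and weak proofs and refutations. It is known to be confluent and strongly normalizing up to second order. We extend these results to dependent types, with an infinite hierarchy of universes, natural numbers, equality, and eliminations that compute types from proofs and refutations. Over a predicative hierarchy no restriction is needed, and every type admits classical reasoning. Over an impredicative hierarchy, strong normalization holds under two size restrictions and fails if either is lifted. We also prove canonicity and extract correct witnesses from classical proofs of $\Sigma^0_1$ statements.

## 1 Introduction

In a dependent type theory, proofs occur inside propositions, and comparing two propositions means running those proofs. The **propositions-as-types correspondence** is therefore more demanding here than in propositional logic. Reduction defines the equality of types, so it should be confluent, and it should terminate even on open terms.

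These demands are hard to reconcile with **classical logic**. The symmetric $\lambda$-calculus is not confluent [BB96a]. Control operators make strong sums degenerate [Her05]. In the Calculus of Constructions, excluded middle and choice force all proofs of a proposition to be equal [BB96b].

**The calculus $\lambda^{\mathrm{PRK}}$.** Building on Nelson's constructible falsity [Nel49], Barenbaum and Freund [BF21] give each proposition four *modes*: strong affirmation $A^+$, strong denial $A^-$, weak affirmation $A^\oplus$ and weak denial $A^\ominus$. The weak modes behave as solutions of
$$A^\oplus\approx A^\ominus\to A^+,\qquad A^\ominus\approx A^\oplus\to A^-,$$
and they obey classical logic. The main theorem of [BF22] is that the second-order calculus is strongly normalizing. That calculus is also confluent, preserves types and has canonical forms. Its authors leave open what a dependently typed version should be.

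**Contributions and structure of this paper.** We propose such a version and determine which size restrictions its normalization requires.

- In Section 2 we define a **predicative system $\mathsf P$** and an **impredicative system $\mathsf I$**, and prove confluence and subject reduction. Modes may be nested. Types may depend on arbitrary proofs, including classical ones, and may be computed from them. System $\mathsf I$ contains both second-order $\lambda^{\mathrm{PRK}}$ and the Calculus of Constructions with non-cumulative universes.
- In Section 3 we prove our main result, **strong normalization** of $\mathsf P$ and $\mathsf I$.
- In Section 4 we show that **both restrictions in $\mathsf I$ are necessary**. In particular, weak modes are harmless at every level of a predicative hierarchy, but destroy normalization at any level above an impredicative universe.
- In Section 5 we derive **canonicity**, **classical refinement** and **witness extraction**.
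- Section 6 discusses related and future work.

The results on $\mathsf P$ are proved in ZFC. As is customary for models of impredicative theories with universes, our model of $\mathsf I$ uses a sequence of inaccessible cardinals. None is needed at the level of the Calculus of Constructions (Remark 11).

## 2 Dependently Typed Proofs and Refutations

We present the two systems together.

**Syntax of types.** A *type* $P,Q,R$ is an expression $A^m$, where $A$ is a term and $m\in\{+,-,\oplus,\ominus\}$. Each type is tagged with a *size*, small or large. Its mode and size form its *sort*. A term $A$ used as a type stands for $A^+$.

A type is *positive* if its mode is $+$ or $\oplus$. We write $P^\sim$ for $P$ with the sign of its mode flipped. For a positive $Q$ and a sign $\varepsilon$, the type $\varepsilon Q$ is $Q$ if $\varepsilon=+$, and $Q^\sim$ otherwise.

**Syntax of terms.** Besides variables, there are the following terms, where $Q,Q_1,Q_2$ are positive.
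$$
\begin{array}{ll}
\text{propositions}&\mathsf U_i\mid\mathsf{Nat}\mid s=_Pt\mid\neg Q\mid Q_1\wedge Q_2\mid Q_1\vee Q_2\mid\forall x{:}P.Q\mid\exists x{:}P.Q\\
\text{introductions}&\bigcirc^\varepsilon x.t\mid\lambda^\varepsilon x{:}P.t\mid\langle t_1,t_2\rangle^\varepsilon\mid\mathsf N^\varepsilon t\mid(s;t)^\varepsilon\mid\mathsf{in}_i^\varepsilon t\mid0\mid\mathsf St\mid\mathsf{refl}\\
\text{eliminations}&t\bullet^\varepsilon s\mid t\,@^\varepsilon s\mid\pi_i^\varepsilon t\mid\mathsf M^\varepsilon t\mid\delta\,t\,[\bar x.u_c]_c\mid\mathsf{rec}(t,u,xy.u')\mid\mathsf J(t,u)\\
\text{absurdity}&t\mathbin\#s
\end{array}
$$
Here $\#$ is the operator written $\blacktriangleright\!\!\blacktriangleleft$ in [BF22]. Propositions and introductions are *canonical*. The argument $t$ of an elimination is *principal*, and so are both arguments of an absurdity.

The grammar is many-sorted. Each variable has a sort. Each term former is silently indexed by the sorts of its result, its arguments, its bound variables and the types it displays. We admit exactly the indices that arise in the typing rules, where a term of type $P$ has the sort of $P$. Substitution respects sorts. In particular, the mode and size of a term can be read off its syntax.

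**The type systems.** A type $A^m$ is *well formed at level $i$*, written $\Gamma\vdash A^m::i$, if $\Gamma\vdash A:\mathsf U_i$, its size is correct, and (R1) below holds. Sizes are assigned as follows: **in $\mathsf P$ every type is small, and in $\mathsf I$ a type is small exactly when $i=0$.**

> **(R1)** A type with a weak mode must be small.

In a context, each declared type must be well formed in the preceding declarations. The rules below omit the ambient context.

*Formation rules.*
$$
\mathsf U_i:\mathsf U_{i+1}\qquad\mathsf{Nat}:\mathsf U_0\qquad
\frac{P::i\quad s:P\quad t:P}{(s=_Pt):\mathsf U_0}\qquad
\frac{Q::i}{\neg Q:\mathsf U_i}
$$
$$
\frac{Q_1::i\quad Q_2::j}{Q_1\wedge Q_2,\ Q_1\vee Q_2:\mathsf U_{\max(i,j)}}\qquad
\frac{P::i\quad x{:}P\vdash Q::j}{\forall x{:}P.Q,\ \exists x{:}P.Q:\mathsf U_k}
$$
Here $k=\max(i,j)$, except that in $\mathsf I$ we put $k=0$ whenever $j=0$.

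*Basic rules.* Declared variables have their declared types. Writing $\equiv$ for convertibility under the reduction defined below, we have:
$$
\frac{t:P\quad R::j\quad P\equiv R}{t:R}\ (\mathrm{Conv})\qquad
\frac{t:A^+\quad s:A^-\quad R::j}{t\mathbin\#s:R}\ (\mathrm{Abs})
$$
$$
\frac{x{:}A^\ominus\vdash t:A^+}{\bigcirc^+x.t:A^\oplus}\qquad
\frac{t:A^\oplus\quad s:A^\ominus}{t\bullet^+s:A^+}
$$
The last two rules also have versions with all signs flipped. In these rules and in Abs, the types built on $A$ are required, as further premises, to be well formed at a common level.

*Rules for connectives.* Put $\forall^+=\exists^-=\forall$ and $\exists^+=\forall^-=\exists$, and likewise for $\wedge$ and $\vee$. Each rule below also has the premises of the formation rule of its connective.
$$
\frac{x{:}P\vdash t:\varepsilon Q}{\lambda^\varepsilon x{:}P.t:(\forall^\varepsilon x{:}P.Q)^\varepsilon}\qquad
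\frac{t:(\forall^\varepsilon x{:}P.Q)^\varepsilon\quad s:P}{t\,@^\varepsilon s:\varepsilon Q\{x:=s\}}
$$
$$
\frac{t_1:\varepsilon Q_1\quad t_2:\varepsilon Q_2}{\langle t_1,t_2\rangle^\varepsilon:(Q_1\wedge^\varepsilon Q_2)^\varepsilon}\qquad
\frac{t:(Q_1\wedge^\varepsilon Q_2)^\varepsilon}{\pi^\varepsilon_it:\varepsilon Q_i}\qquad
\frac{t:(\varepsilon Q)^\sim}{\mathsf N^\varepsilon t:(\neg Q)^\varepsilon}\qquad
\frac{t:(\neg Q)^\varepsilon}{\mathsf M^\varepsilon t:(\varepsilon Q)^\sim}
$$
$$
\frac{s:P\quad t:\varepsilon Q\{x:=s\}}{(s;t)^\varepsilon:(\exists^\varepsilon x{:}P.Q)^\varepsilon}\qquad
\frac{t:\varepsilon Q_i}{\mathsf{in}^\varepsilon_it:(Q_1\vee^\varepsilon Q_2)^\varepsilon}
$$
We call the types introduced on the last line *sums*. A sum $D$ has constructors $c(\bar x)$ with parameters $\Delta_c$. These are either $(x;y)^\varepsilon$ with $x{:}P,\ y{:}\varepsilon Q$, or the two $\mathsf{in}_i^\varepsilon x$ with $x{:}\varepsilon Q_i$. Elimination is dependent:
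$$
\frac{t:D\qquad z{:}D\vdash R::j\qquad\Delta_c\vdash u_c:R\{z:=c(\bar x)\}\ \text{ for each }c}{\delta\,t\,[\bar x.u_c]_c:R\{z:=t\}}
$$

> **(R2)** If $D=(\exists^\varepsilon x{:}P.Q)^\varepsilon$ is small and $P$ is large, then $R$ must be small.

Both (R1) and (R2) are vacuous in $\mathsf P$.

*Numbers and equality.* We have $0:\mathsf{Nat}$, $\mathsf St:\mathsf{Nat}$ for $t:\mathsf{Nat}$, and $\mathsf{refl}:(s=_Ps)$. The eliminations are unrestricted:
$$
\frac{t:\mathsf{Nat}\quad z{:}\mathsf{Nat}\vdash R::j\quad u:R\{z:=0\}\quad x{:}\mathsf{Nat},\,y{:}R\{z:=x\}\vdash u':R\{z:=\mathsf Sx\}}{\mathsf{rec}(t,u,xy.u'):R\{z:=t\}}
$$
$$
\frac{e:(s=_Pt)\qquad x{:}P,\,z{:}(s=_Px)\vdash R::j\qquad u:R\{x:=s,z:=\mathsf{refl}\}}{\mathsf J(e,u):R\{x:=t,z:=e\}}
$$

**Reduction.** Let $t$ be positive and let $s$ have the opposite mode. We write $t\bowtie s$ for $t\mathbin\#s$ if they are strong, and for $(t\bullet^+s)\mathbin\#(s\bullet^-t)$ if they are weak. Reduction may take place anywhere, including inside types. The $\beta$ rules, in which signs and sorts must match, are:
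$$
\begin{array}{ll}
(\bigcirc x.t)\bullet s\to t\{x:=s\}&(\lambda x{:}P.t)\,@\,s\to t\{x:=s\}\\
\pi_i\langle t_1,t_2\rangle\to t_i&\mathsf M(\mathsf Nt)\to t\\
\delta\,c(\bar t)\,[\bar x.u_c]_c\to u_c\{\bar x:=\bar t\}\quad&\mathsf J(\mathsf{refl},u)\to u\\
\mathsf{rec}(0,u,xy.u')\to u&\mathsf{rec}(\mathsf St,u,xy.u')\to u'\{x:=t,\ y:=\mathsf{rec}(t,u,xy.u')\}
\end{array}
$$
The absurdity rules are:
$$
\begin{array}{ll}
(\lambda^+x{:}P.t)\mathbin\#(s;u)^-\to t\{x:=s\}\bowtie u\quad&(s;t)^+\mathbin\#(\lambda^-x{:}P.u)\to t\bowtie u\{x:=s\}\\
\langle t_1,t_2\rangle^+\mathbin\#\mathsf{in}^-_is\to t_i\bowtie s&\mathsf{in}^+_it\mathbin\#\langle s_1,s_2\rangle^-\to t\bowtie s_i\\
\mathsf N^+s\mathbin\#\mathsf N^-t\to t\bowtie s
\end{array}
$$
We often write $t\,s$ for $t\,@\,s$, and omit signs and domains that can be inferred.

**Example 1 (Second-order $\lambda^{\mathrm{PRK}}$).** The calculus of [BF22] is a fragment of $\mathsf I$. Its propositions $A\wedge B$, $A\vee B$, $\neg A$, $A\to B$, $A\ltimes B$, $\forall\alpha.A$ and $\exists\alpha.A$ are, respectively,
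$$A^\oplus\wedge B^\oplus,\quad A^\oplus\vee B^\oplus,\quad\neg A^\oplus,\quad\forall\_{:}A^\oplus.B^\oplus,\quad\exists\_{:}A^\ominus.B^\oplus,\quad\forall\alpha{:}\mathsf U_0.A^\oplus,\quad\exists\alpha{:}\mathsf U_0.A^\oplus.$$
Up to notation and type annotations, its typing and reduction rules are instances of ours. At the other extreme, the fragment of $\mathsf I$ with only universes, $\forall$ and the mode $+$ is the Calculus of Constructions with non-cumulative universes.

**Example 2 (Classical reasoning and computed types).** The proof of excluded middle in [BF22] inhabits $(A^\oplus\vee(\neg A^\oplus)^\oplus)^\oplus$ for every small $A$, hence for every $A$ in $\mathsf P$. The derived classical rules for quantifiers work over any domain. For instance, if $t:(\forall x{:}P.B^\oplus)^\oplus$ and $s:P$, then
$$\bigcirc^+k.\,\big((t\bullet^+\bigcirc^-\_.(s;k)^-)\,s\big)\bullet^+k\ :\ B\{x:=s\}^\oplus.$$
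Induction for classical statements is $\mathsf{rec}$ with a weak $R$.

At the same time, strong proofs are data. For $t:(Q_1\vee Q_2)^+$, the proposition $\delta\,t\,[\_.\mathsf{Nat}][\_.\neg\mathsf{Nat}]$ tells the two injections apart. This term is legal even when $t$ runs a classical proof, as in $t=t'\bullet^+k$.

**Theorem 3.** *The following hold in $\mathsf P$ and in $\mathsf I$.*

1. **Confluence.** *Reduction is confluent.*
2. **Subject reduction.** *If $\Gamma\vdash t:P$ and $t\to t'$, then $\Gamma\vdash t':P$.*

*Proof.* The rules preserve sorts, are left-linear and do not overlap. They form an orthogonal combinatory reduction system, and such systems are confluent [KOR93]. No step changes the head of a canonical term. This gives *injectivity*: convertible canonical terms have the same head and convertible arguments.

Weakening and substitution are admissible, by induction on derivations. As for pure type systems [Bar92], it follows that the type in a derivable judgment is well formed, and that a declared type may be replaced by a convertible well-formed one. We also have *inversion*: a derivation of $t:P$ ends with the rule for the head of $t$, followed by instances of Conv.

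We prove (2) by induction on the derivation. For a step in a proper subterm, use the induction hypothesis and convert wherever that subterm occurs in a type.

For a $\beta$ step at the root, inversion and injectivity show that the introduction and the elimination refer to convertible components. Conv and substitution then type the contractum. In the case of $\mathsf J(\mathsf{refl},u)$, they show that the two sides of the equation are convertible.

For an absurdity step, the propositions of the two introductions are convertible, so their components are too. In the first rule, for example, we obtain $s:P$, $\ t\{x:=s\}:Q\{x:=s\}$ and $u:Q^\sim\{x:=s\}$. In all five rules the two operands of $\bowtie$ thus have opposite types, and the contractum has the required type by Abs. ∎

## 3 Normalization of Dependently Typed $\lambda^{\mathrm{PRK}}$

**Theorem 4 (Strong normalization).** *Every term typable in $\mathsf P$ or in $\mathsf I$, in any context, is strongly normalizing.*

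From [BF22] we keep two ideas. A proposition denotes an orthogonal pair, and weak modes are obtained as fixed points, following Mendler [Men91]. Their interpretation is defined by recursion on second-order formulas, which no longer suffices when types are computed from proofs.

In our model, a term is described by its conversion class together with a set-theoretic *value*. Small terms have a trivial value, and types depend on them through their conversion classes alone. Thus the fixed points remain within a lattice of sets of terms, although types can distinguish proofs.

### 3.1 Realizability sets

Each set of terms below consists of terms of one sort, left implicit. We write $\mathbf{SN}$ for the strongly normalizing terms and $[a]$ for the conversion class of $a$. The *height* of $a\in\mathbf{SN}$ is the length of its longest reduction. A *reduct* is obtained in zero or more steps.

**Candidates.** A *candidate* [GLT89] is a set $\xi\subseteq\mathbf{SN}$ that is closed under reduction and satisfies:

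> (N) if $a$ is not canonical and all its one-step reducts are in $\xi$, then $a\in\xi$.

Candidates are closed under intersection, so they form a complete lattice. For any property $\varphi$, the set
$$\mathrm{Cl}(\varphi)=\{a\in\mathbf{SN}\mid\text{every canonical reduct of }a\text{ satisfies }\varphi\}$$
is a candidate. The members of $\mathbf 0=\mathrm{Cl}(\text{false})$ are called *inert*. They include the variables. By (N) and induction on height, they belong to every candidate.

**Lemma 5 (Eliminations).** *Let $E[a]$ be an elimination with principal argument $a$, all of whose immediate subterms are in $\mathbf{SN}$. Let $\xi$ be a candidate. Suppose that whenever $a\to^*b$ and $E[b]$ is a redex, its contractum is in $\xi$. Then $E[a]\in\xi$.*

*Proof.* We use induction on the sum of the heights of the immediate subterms, and apply (N). A root step leads into $\xi$ by assumption. A step in $a$ preserves the assumption. So does a step from $E$ to $E'$, because the contractum of $E'[b]$ is a reduct of that of $E[b]$. ∎

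**Adding values.** Put $\star=\varnothing$. A *realizability set* $X$ consists of a set $V_X$ containing $\star$, and a candidate $X_v$ for each $v\in V_X$. We write $a\Vdash_Xv$ if $v\in V_X$ and $a\in X_v$, and then call $a$ a *realizer* of $X$. The *points* of $X$ form the nonempty set
$$|X|=\{([a],v)\mid a\Vdash_Xv\}.$$
We call $X$ *flat* if $V_X=\{\star\}$, and identify flat sets with candidates.

Let $Y=(Y_d)_{d\in|X|}$ be a family of realizability sets. With the convention $\star(d)=\star_1=\star_2=\star$, we define the following operations for either sign.

| Set | Values | $a\Vdash w$ if and only if |
|---|---|---|
| $\mathrm{Fun}(X,Y)$ | $\{\star\}\cup\prod_dV_{Y_d}$ | $a\,@\,b\Vdash_{Y_d}w(d)$ whenever $b\Vdash_Xv$ and $d=([b],v)$ |
| $\mathrm{Prod}(Y_1,Y_2)$ | $\{\star\}\cup(V_{Y_1}\times V_{Y_2})$ | $\pi_ia\Vdash_{Y_i}w_i$ for $i=1,2$ |
| $\mathrm{Neg}(Y_1)$ | $V_{Y_1}$ | $\mathsf Ma\Vdash_{Y_1}w$ |
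| $\mathrm{Sum}(X,Y)$ | $\{\star\}\cup(V_X\times\bigcup_dV_{Y_d})$ | $a\in\mathbf{SN}$, and each canonical reduct is some $(b;b')$ with $w=(v,v')$, $b\Vdash_Xv$ and $b'\Vdash_{Y_{([b],v)}}v'$ |
| $\mathrm{Plus}(Y_1,Y_2)$ | $V_{Y_1}\cup V_{Y_2}$ | $a\in\mathbf{SN}$, and each canonical reduct is some $\mathsf{in}_ib$ with $b\Vdash_{Y_i}w$ |

When the $Y$'s are flat, each operation has a *flat version*, whether or not $X$ is flat. For Fun and Prod we keep only the value $\star$. Neg and Plus are already flat. The flat Sum consists of those $a\in\mathbf{SN}$ each of whose canonical reducts is a pair $(b;b')$ such that, **for some** $v$, we have $b\Vdash_Xv$ and $b'\in Y_{([b],v)}$.

We need three more flat sets.

- $\mathbf N$ consists of the terms in $\mathbf{SN}$ whose normal form is $\mathsf S^nb$, where $b$ is $0$ or is not canonical. We call $n$ the *depth* of such a term.
- $\mathrm{Eq}(d,d')$ is $\mathrm{Cl}(\text{being }\mathsf{refl})$ if $d=d'$, and $\mathbf 0$ otherwise.
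- For candidates $\xi,\zeta$, we put $\xi\Rightarrow^\varepsilon\zeta=\{a\mid a\bullet^\varepsilon b\in\zeta\text{ for all }b\in\xi\}$.

**Lemma 6.** *All of these are realizability sets.*

*Proof.* Sum, Plus and Eq are defined by instances of Cl. For $\mathbf N$, use uniqueness of normal forms.

For Fun, taking a variable for $b$ gives $a\in\mathbf{SN}$, and closure under reduction is inherited from $Y_d$. For (N), let $a$ be non-canonical with all its one-step reducts realizing $w$. We show $a\,@\,b\Vdash w(d)$ by induction on the height of $b$. This term is not a redex. A step in $a$ is covered by the assumption. A step in $b$ leaves $d$ unchanged and is covered by the induction hypothesis. So (N) applies in $Y_d$.

The same argument applies to $\Rightarrow^\varepsilon$ and, without $b$, to Prod and Neg. ∎

**Orthogonality.** A *semantic proposition* is a pair $\mathbf X=(X^+,X^-)$ of realizability sets such that $a\mathbin\#b\in\mathbf{SN}$ for all realizers $a$ of $X^+$ and $b$ of $X^-$. It is *small* if both sets are flat and consist of small terms. It is *large* if its realizers are large terms.

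For a small $\mathbf X$, the map $\xi\mapsto(\xi\Rightarrow^-X^-)\Rightarrow^+X^+$ is monotone. Let $X^\oplus$ be its least fixed point, and define $X^\ominus$ by the first equation below. Then
$$X^\ominus=X^\oplus\Rightarrow^-X^-,\qquad X^\oplus=X^\ominus\Rightarrow^+X^+.\tag{1}$$
Call $(Y,Y')$ an *opposed pair* if it is $(X^+,X^-)$ for a semantic proposition, or $(X^\oplus,X^\ominus)$ for a small one. By (1),
$$a\bowtie b\in\mathbf{SN}\quad\text{for all realizers }a\text{ of }Y\text{ and }b\text{ of }Y'.\tag{2}$$
Given a realizability set $X$ and opposed pairs $(Y_d,Y'_d)$ and $(Y_i,Y_i')$, we interpret the connectives by:
$$
\begin{array}{ll}
\forall:\ (\mathrm{Fun}(X,Y),\mathrm{Sum}(X,Y'))&\exists:\ (\mathrm{Sum}(X,Y),\mathrm{Fun}(X,Y'))\\
\wedge:\ (\mathrm{Prod}(Y_1,Y_2),\mathrm{Plus}(Y_1',Y_2'))\quad&\vee:\ (\mathrm{Plus}(Y_1,Y_2),\mathrm{Prod}(Y'_1,Y'_2))\\
\neg:\ (\mathrm{Neg}(Y_1'),\mathrm{Neg}(Y_1))&\mathsf{Nat}:\ (\mathbf N,\mathbf 0)\qquad{=}:\ (\mathrm{Eq}(d,d'),\mathbf 0)
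\end{array}\tag{3}
$$
We use the flat versions exactly when the types interpreted by the $Y$'s are all small.

**Lemma 7.** *Each pair in (3), and each pair $(X,\mathbf 0)$, is a semantic proposition.*

*Proof.* Let $a$ and $b$ be realizers of the two sides. By induction on the sum of their heights, it suffices to show that a root step from $a\mathbin\#b$ leads into $\mathbf{SN}$. There is no such step if $b$ is inert.

For $\forall$, a root step requires $b=(s;u)$ and $a=\lambda x{:}P.t$. In either version of Sum there is a $v$ such that $s\Vdash_Xv$ and $u$ is a realizer of $Y'_d$, where $d=([s],v)$. Then $a\,@\,s$ is a realizer of $Y_d$, and so is its reduct $t\{x:=s\}$. Now apply (2).

For $\wedge$, we have $b=\mathsf{in}_iu$ and $a=\langle t_1,t_2\rangle$, and we argue in the same way using $\pi_ia\to t_i$. For $\neg$, apply $\mathsf M$ to both sides. The cases $\exists$ and $\vee$ are symmetric. ∎

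### 3.2 The two interpretations

An *environment* $\rho$ assigns a pair $([a],v)$ to each variable. Substituting the terms $a$ into $t$ gives a well-defined conversion class $[t]_\rho$. For each system we define two partial maps: a realizability set $[\![P]\!]_\rho$ for each type, and a value $[\![t]\!]_\rho$ for each term. We put
$$t^\rho=([t]_\rho,[\![t]\!]_\rho).$$
In both systems, **$[\![t]\!]_\rho=\star$ for every small $t$.**

**The predicative system.** Here all values are $\star$, and propositions are decoded from their syntax, as in [ML72]. By recursion on $i$ we define a relation $\Downarrow_i$ between conversion classes and small semantic propositions, together with the set
$$C_i=\{A\in\mathbf{SN}\mid[A]\Downarrow_i\mathbf X\text{ for some }\mathbf X\}.$$
It is the least relation closed under the following rules.

- $[A]\Downarrow_i(\mathbf 0,\mathbf 0)$ if $A$ is inert.
- $[\mathsf U_j]\Downarrow_i(C_j,\mathbf 0)$ if $j<i$.
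- $[\mathsf{Nat}]$ and $[s=_Pt]$ decode as in (3), with $d=([s],\star)$ and $d'=([t],\star)$.
- Suppose $[A]\Downarrow_i\mathbf X$, and $[B\{x:=a\}]\Downarrow_i\mathbf Y_d$ for every $d=([a],\star)\in|X^m|$. Then $[\forall x{:}A^m.B^n]$ and $[\exists x{:}A^m.B^n]$ decode as in (3), using $X^m$ and the opposed pairs of the $\mathbf Y_d$ with positive mode $n$.
- The connectives $\wedge$, $\vee$ and $\neg$ decode from their components in the same way.

**Lemma 8.** *The relations $\Downarrow_i$ form an increasing chain of partial functions, and each $C_i$ is a candidate.*

*Proof.* The set of rules grows with $i$. By confluence, no inert term is convertible to a canonical one. Together with injectivity, this shows that a class determines the applicable rule and the classes of its components. Functionality follows by induction on the rules.

The set $C_i$ is clearly closed under reduction. A term satisfying the premise of (N) either is normal, and hence inert, or is strongly normalizing and convertible to a member of $C_i$. ∎

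We set $[\![A^m]\!]_\rho=X^m$ if $[A]_\rho\Downarrow_i\mathbf X$ for some $i$.

**The impredicative system.** Fix inaccessible cardinals $\kappa_1<\kappa_2<\cdots$. Let $\mathcal U_0$ be the set of all small semantic propositions. For $i\ge1$, let $\mathcal U_i$ be the set of large ones of rank below $\kappa_i$.

The interpretation is defined by recursion on syntax. It is undefined whenever a clause calls for something undefined, in particular when a function is applied outside its domain.

*Types.* $[\![A^m]\!]_\rho=X^m$ if $[\![A]\!]_\rho$ is a semantic proposition $\mathbf X$ of the same size as $A^m$. For this purpose the value $\star$ is read as $(\mathbf 0,\mathbf 0)$.

*Propositions.* $[\![\mathsf U_i]\!]_\rho=(X,\mathbf 0)$, where $V_X=\{\star\}\cup\mathcal U_i$ and every $X_v$ is $\mathbf{SN}$. The other propositions are interpreted by (3). For a quantifier we take
$$X=[\![P]\!]_\rho,\qquad Y_d=[\![Q]\!]_{\rho[x:=d]},\qquad Y'_d=[\![Q^\sim]\!]_{\rho[x:=d]},$$
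and similarly for $\wedge$, $\vee$ and $\neg$. For $s=_Pt$ we take $d=s^\rho$ and $d'=t^\rho$.

*Other large terms.* A variable has the value given by $\rho$, and
$$
\begin{array}{ll}
[\![\lambda x{:}P.t]\!]_\rho=\big(d\in|[\![P]\!]_\rho|\mapsto[\![t]\!]_{\rho[x:=d]}\big)\quad&[\![t\,@\,s]\!]_\rho=[\![t]\!]_\rho(s^\rho)\\
{}[\![\langle s,t\rangle]\!]_\rho=[\![(s;t)]\!]_\rho=([\![s]\!]_\rho,[\![t]\!]_\rho)&[\![\pi_it]\!]_\rho=([\![t]\!]_\rho)_i\\
{}[\![\mathsf{in}_it]\!]_\rho=[\![\mathsf Nt]\!]_\rho=[\![\mathsf Mt]\!]_\rho=[\![t]\!]_\rho&[\![t\mathbin\#s]\!]_\rho=\star.
\end{array}
$$
By (R1), no clauses for $\bigcirc$ and $\bullet$ are needed. The remaining eliminations inspect the conversion class of their principal argument $t$. With $w=[\![t]\!]_\rho$,
$$
\begin{array}{ll}
[\![\delta\,t\,[xy.u]]\!]_\rho=[\![u]\!]_{\rho[x:=([b],w_1),\ y:=([b'],w_2)]}\quad&\text{if }[t]_\rho=[(b;b')],\\
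{}[\![\delta\,t\,[x.u_1][x.u_2]]\!]_\rho=[\![u_i]\!]_{\rho[x:=([b],w)]}&\text{if }[t]_\rho=[\mathsf{in}_ib],\\
{}[\![\mathsf J(t,u)]\!]_\rho=[\![u]\!]_\rho&\text{if }[t]_\rho=[\mathsf{refl}].
\end{array}
$$
On all other classes their value is $\star$.

Finally, $[\![\mathsf{rec}(t,u,xy.u')]\!]_\rho=g([t]_\rho)$. Here $g$ is the least partial function that satisfies
$$g([0])=[\![u]\!]_\rho,\qquad g([\mathsf Sb])=[\![u']\!]_{\rho[x:=([b],\star),\ y:=(r_b,\,g([b]))]},$$
and equals $\star$ on all other classes, where $r_b=[\mathsf{rec}(z,u,xy.u')]_{\rho[z:=([b],\star)]}$ for a fresh $z$. By injectivity, these clauses are unambiguous.

**Lemma 9 (Invariance).** *In both interpretations, the following hold for terms and for types.*

1. *$[\![e]\!]_\rho$ depends only on the restriction of $\rho$ to the free variables of $e$. If $[\![s]\!]_\rho$ is defined, then $[\![e\{x:=s\}]\!]_\rho=[\![e]\!]_{\rho[x:=s^\rho]}$, each side being defined if the other is.*
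2. *If $e\equiv e'$ and both interpretations are defined, then $[\![e]\!]_\rho=[\![e']\!]_\rho$.*

*Proof.* In $\mathsf P$ the interpretation depends only on $[e]_\rho$, so both claims are immediate. In $\mathsf I$, claim (1) follows by induction on $e$, since substitution preserves sizes.

For (2), by confluence it suffices to show that if $[\![e]\!]_\rho$ is defined and $e\to e'$, then $[\![e']\!]_\rho$ is defined and equal to it. This is trivial for small terms and for absurdities. Otherwise we use induction on $e$.

Each clause uses subterms only through their conversion classes and their interpretations. Hence steps in proper subterms are covered by the induction hypothesis, with an inner induction on the definition of $g$ in the case of $\mathsf{rec}$. It remains to treat large $\beta$-redexes.

- In $(\lambda x{:}P.t)\,@\,s$ the abstraction is large, so its value is a function different from $\star$. Definedness implies that $s^\rho$ is in its domain. The value of the redex is $[\![t]\!]_{\rho[x:=s^\rho]}$, and (1) applies.
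- For $\pi_i$ and $\mathsf M$, the principal argument is large and the clauses cancel. The case of $\mathsf J$ is immediate.
- In $\delta\,c(\bar t)\,[\bar x.u_c]_c$, the clause binds $\bar x$ to $\bar t^{\,\rho}$. This is clear if $c(\bar t)$ is large. If it is small, then all of $\bar t$ are small by (R2), and all the values concerned are $\star$. Now (1) applies.
- The case of $\mathsf{rec}$ on $0$ is immediate. On $\mathsf St$, definedness implies that $g([t]_\rho)$ is defined. The clause then binds $x$ to $t^\rho$ and $y$ to $\mathsf{rec}(t,u,xy.u')^\rho$, and (1) applies. ∎

### 3.3 Adequacy

For a substitution $\sigma$, write $\sigma,\rho\vDash\Gamma$ if the following holds for each $x{:}P$ in $\Gamma$: the set $[\![P]\!]_\rho$ is defined, and $\rho(x)=([x\sigma],v)$ with $x\sigma\Vdash v$ in $[\![P]\!]_\rho$.

**Theorem 10 (Adequacy).** *In either system, suppose $\Gamma\vdash t:P$ and $\sigma,\rho\vDash\Gamma$. Then $[\![P]\!]_\rho$ and $[\![t]\!]_\rho$ are defined, and $t\sigma\Vdash[\![t]\!]_\rho$ in $[\![P]\!]_\rho$.*

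*Proof.* We use induction on the derivation, applying Lemma 9(1) without mention.

For a premise $A^m::i$, the induction hypothesis gives $A\sigma\in\mathbf{SN}$. It also says that $A$ denotes a semantic proposition of level $i$, that is, one given by $\Downarrow_i$ in $\mathsf P$, or a member of $\mathcal U_i$ in $\mathsf I$.

A premise with additional declarations may be instantiated at any realizers and their values. Instantiating it at fresh variables with value $\star$ shows that its subject, under $\sigma$, is in $\mathbf{SN}$. Hence in every case below, all immediate subterms of the term under consideration are in $\mathbf{SN}$.

1. **Variables and Conv.** Use the assumption on $\sigma,\rho$ and Lemma 9(2), respectively.

2. **Formation.** The instance of the proposition is in $\mathbf{SN}$, since it is canonical and its immediate subterms are in $\mathbf{SN}$. In $\mathsf P$, the corresponding decoding rule applies at the required level, by Lemma 8. In $\mathsf I$, Lemma 7 shows that the value is a semantic proposition. If the required level is $0$, it is small, and so lies in $\mathcal U_0$ however large the domain of quantification is. If the level is $k\ge1$, its ingredients have rank below $\kappa_k$, and so does the result, by inaccessibility.

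   Applied to the formation premises of the remaining rules, this argument also shows that their connectives are interpreted by (3).

3. **Abs.** By orthogonality, $t\sigma\mathbin\#s\sigma\in\mathbf{SN}$. Every reduct of an absurdity is an absurdity. So this term is inert, and it realizes $\star$ in $[\![R]\!]_\rho$.

4. **Functions, pairs $\langle\cdot,\cdot\rangle$, negation and weak modes.** The eliminations follow directly from the definitions of Fun, Prod and Neg, and from (1).

   For $\lambda x{:}P.t$, let $b\Vdash v$ in $[\![P]\!]_\rho$ and put $d=([b],v)$. The induction hypothesis gives
   $$t(\sigma[x:=b])\Vdash[\![t]\!]_{\rho[x:=d]}\quad\text{in }[\![\varepsilon Q]\!]_{\rho[x:=d]}.$$
   Thus the value $w$ of the abstraction is defined, and $w(d)=[\![t]\!]_{\rho[x:=d]}$; both are $\star$ in the small case. Lemma 5 gives $(\lambda x{:}P.t)\sigma\,@\,b\Vdash w(d)$, because each contractum it mentions is a reduct of $t(\sigma[x:=b])$. The same use of Lemma 5 treats $\langle\cdot,\cdot\rangle$ and $\mathsf N$, and it treats $\bigcirc$ by (1).

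5. **Other introductions.** A reduct of $(s;t)\sigma$ is a pair of reducts of $s\sigma$ and $t\sigma$. These have the same conversion classes and realize the same values, so the defining condition of Sum holds. In the flat version we take $v=[\![s]\!]_\rho$. The same argument treats $\mathsf{in}_i$. The cases $0$, $\mathsf S$ and $\mathsf{refl}$ are immediate.

6. **Elimination of a sum $D$.** Since $t^\rho$ is a point of $[\![D]\!]_\rho$, the set $Z=[\![R]\!]_{\rho[z:=t^\rho]}$ is defined. If $t\sigma$ is inert, the value of the elimination is $\star$, and Lemma 5 applies vacuously.

   Otherwise, consider any canonical reduct of $t\sigma$. By the definitions of Sum and Plus, it has the form $c(\bar b)$, where $\bar b$ realize values $\bar v$ in the types of $\Delta_c$. Extend $\sigma,\rho$ by $\bar b,\bar v$ to $\sigma',\rho'$. Then $c(\bar x)^{\rho'}=t^\rho$. Indeed, the conversion classes agree. If $D$ is small, both values are $\star$. If $D$ is large, then $\bar v$ are the components of $[\![t]\!]_\rho$.

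   The induction hypothesis therefore gives $u_c\sigma'\Vdash_Z[\![u_c]\!]_{\rho'}$. We claim that $[\![u_c]\!]_{\rho'}$ is the value of the elimination. If $R$ is small, both are $\star$. If $R$ is large, then by (R2) either $D$ is large or all of $\Delta_c$ is small. In both cases $\rho'$ is the environment prescribed by the clause for $\delta$. Since $u_c\sigma'$ is the contractum at $c(\bar b)$, Lemma 5 concludes this case.

7. **Recursion.** If $R$ is small, let $g$ be constantly $\star$. We show that for every $b\in\mathbf N$ the value $g([b])$ is defined, and
   $$\mathsf{rec}(b,u\sigma,xy.u'\sigma)\Vdash g([b])\quad\text{in }[\![R]\!]_{\rho[z:=([b],\star)]}.$$
   We use Lemma 5 and induction on the depth of $b$.

   If $b$ is inert, then $g([b])=\star$ and there is no contractum to check. If $b\to^*0$, use the hypothesis for $u$. Otherwise every canonical reduct of $b$ is some $\mathsf Sb'$, with $b'\in\mathbf N$ of smaller depth. The inner induction hypothesis lets us instantiate the premise for $u'$ at $b'$ and $\mathsf{rec}(b',u\sigma,xy.u'\sigma)$, with values $\star$ and $g([b'])$. This shows that $g([b])$ is defined and that the contractum realizes it.

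   Finally, take $b=t\sigma$.

8. **Elimination of equality.** The interpretation of the conclusion's type is defined, by the premise for $R$ at $t^\rho$ and $e^\rho$. If $e\sigma$ is inert, argue as in case 6. Otherwise $e\sigma\to^*\mathsf{refl}$ and $s^\rho=t^\rho$, by the definition of Eq. We also have $e^\rho=\mathsf{refl}^\rho$. So $u$ and $\mathsf J(e,u)$ have the same value, and their types have the same interpretation. Lemma 5 applies. ∎

*Proof of Theorem 4.* Let $\sigma$ be the identity and put $\rho(x)=([x],\star)$. Variables belong to every candidate. Hence adequacy gives $\sigma,\rho\vDash\Gamma$, by induction on the length of $\Gamma$. By adequacy again, every term typable in $\Gamma$ belongs to a candidate. ∎

**Remark 11.**

(a) Suppose we keep only $\mathsf U_0$ and $\mathsf U_1$ in $\mathsf I$, with $\mathsf U_1$ as an untyped top universe. This fragment contains second-order $\lambda^{\mathrm{PRK}}$ and the Calculus of Constructions. Nothing in it ranges over $\mathsf U_1$. We may then take $\mathcal U_1$ to be the class of all large semantic propositions, and ZFC suffices.

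(b) Theorem 4 persists if terms may also be reduced by the $\eta$ rule of [BF22], namely $\bigcirc x.(t\bullet x)\to t$ for $x$ not free in $t$. This rule shortens terms, so an infinite reduction contains infinitely many ordinary steps. An $\eta$ step followed by an ordinary step can be replaced by a sequence that begins with an ordinary step. If the second redex was already present, contract it first and then contract the copies of the $\eta$-redex. Otherwise, by sorts, the $\eta$ step has the form $(\bigcirc x.((\bigcirc y.t)\bullet x))\bullet s\to(\bigcirc y.t)\bullet s$, which is also a $\beta$ step. Iterating would produce an infinite ordinary reduction.

## 4 Necessity of the Restrictions

It would be natural to combine the impredicativity of $\mathsf I$ with the unrestricted weak modes of $\mathsf P$. This cannot be done, even at a single level.

**Theorem 12.** *Extend $\mathsf I$ by allowing weak modes at some level $i\ge1$, or by dropping (R2). In either extension there is a closed typable term that reduces to itself in a positive number of steps.*

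*Proof.* In the second case put $i=0$. We work in the context $C:\mathsf U_i,\ c:C^+,\ c':C^-$, which can be abstracted at the end. Let
$$A=\exists X{:}\mathsf U_0.\,\forall Y{:}\mathsf U_0.\,C\ :\ \mathsf U_i.$$
Both $A^+$ and $A^-$ can store a proposition:
$$
\begin{array}{ll}
e^+(B)=(B;\lambda^+Y{:}\mathsf U_0.c)^+:A^+\qquad&d^+(t)=\delta\,t\,[Xy.X]:\mathsf U_0,\\
e^-(B)=\lambda^-X{:}\mathsf U_0.(B;c')^-:A^-&d^-(t)=\delta\,(t\,@^-\mathsf{Nat})\,[Yy.Y]:\mathsf U_0.
\end{array}
$$
We have $d^\varepsilon(e^\varepsilon(B))\to^+B$. In either extension, these eliminations and the types $A^\oplus$ and $A^\ominus$ are all legal.

Write $P\to B$ for $\forall\_{:}P.B$, and let $\mathit{Pred}=A^\oplus\to\mathsf U_0$. For $w:A^\oplus$ and $p:\mathit{Pred}$, define the following members of $\mathsf U_0$:
$$
\begin{aligned}
m(w,p)&=d^+\big(w\bullet^+\bigcirc^-w'.\,e^-(p\,w')\big),\\
G(w,p)&=p\,w\to m(w,p)\to\mathsf{Nat},\\
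F(p)&=\forall w{:}A^\oplus.\,G(w,p).
\end{aligned}
$$
Next put
$$p_0=\lambda w{:}A^\oplus.\,\forall p{:}\mathit{Pred}.\,G(w,p),\qquad w_0=\bigcirc^+k.\,e^+\big(F(\lambda w{:}A^\oplus.\,d^-(k\bullet^-w))\big).$$
By impredicativity, $p_0:\mathit{Pred}$ and $w_0:A^\oplus$. Every occurrence of $p$ in $F(p)$ is applied to an argument, so
$$m(w_0,p)\to^*F(\lambda w{:}A^\oplus.\,p\,w)\to^*F(p).$$
Using this conversion, we obtain
$$
\begin{aligned}
l_1&=\lambda w{:}A^\oplus.\,\lambda h{:}p_0\,w.\ h\,p_0\,h&&:F(p_0),\\
l_2&=\lambda p{:}\mathit{Pred}.\,\lambda h{:}p\,w_0.\,\lambda h'{:}m(w_0,p).\ h'\,w_0\,h\,h'&&:p_0\,w_0.
\end{aligned}
$$
Hence $l_2\,p_0\,l_2\,l_1:\mathsf{Nat}$, and
$$l_2\,p_0\,l_2\,l_1\ \to^3\ l_1\,w_0\,l_2\,l_1\ \to^2\ l_2\,p_0\,l_2\,l_1.\qquad∎$$

The terms $l_1$ and $l_2$ are those of Coquand's version [Coq23] of the Reynolds–Hurkens paradox. The dangers of non-strictly positive types [CP90] and of large impredicative sums [Coq86] are well known. The step specific to $\lambda^{\mathrm{PRK}}$ is the construction of $A$, whose proofs and refutations both carry propositions.

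## 5 Canonicity

A typable elimination or absurdity whose principal arguments are all canonical is a redex. For eliminations, this follows from inversion and injectivity. For $t\mathbin\#s$, a canonical $s:A^-$ forces $A$ to be convertible to a proposition headed by $\neg$, $\wedge$, $\vee$, $\forall$ or $\exists$. A canonical $t:A^+$ is then the matching introduction. We refer to this fact as *progress*.

**Theorem 13 (Canonicity).** *In $\mathsf P$ and in $\mathsf I$, every closed typable term has a canonical normal form. In particular:*

1. *A closed term of type $\mathsf{Nat}$ reduces to a numeral.*
2. *A closed term of type $(\exists^\varepsilon x{:}P.Q)^\varepsilon$ reduces to a pair $(s;t)$ with $\vdash s:P$ and $\vdash t:\varepsilon Q\{x:=s\}$.*
3. *There is no closed term of type $\mathsf{Nat}^-$. Hence $P$ and $P^\sim$ are never both inhabited by closed terms.*

*Proof.* The normal form exists and has the same type, by Theorems 3 and 4. We use induction on closed typable normal terms. Such a term is not a variable. If it were an elimination or an absurdity, its principal arguments would be canonical by the induction hypothesis, and it would be a redex by progress.

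The three items follow by inversion, using Abs for the last assertion. ∎

**Corollary 14 (Classical refinement).** *Read second-order formulas as in Example 1, with their free variables declared in $\mathsf U_0$. Then $A_1^\oplus,\dots,A_n^\oplus\vdash B^\oplus$ is inhabited in $\mathsf I$ if and only if $A_1,\dots,A_n\vdash B$ holds in classical second-order propositional logic.*

*Proof.* This equivalence is proved for second-order $\lambda^{\mathrm{PRK}}$ in [BF22, Section 2], which gives the "if" direction.

Conversely, abstraction yields a closed $t:F^\oplus$, where $F$ is the universal closure of $A_1\to\dots\to A_n\to B$. Every closed formula is classically provable or refutable, since its quantifiers can be expanded over the two truth values. If $\neg F$ were provable, the "if" direction would give a closed term of type $(\neg F^\oplus)^\oplus$. But $\bigcirc^-\_.\mathsf N^-t$ has the opposite type, contradicting Theorem 13. So $F$ is provable. ∎

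For a weak proof of an existential statement, [BF22] extracts a witness that is justified only under the weak denial of that statement. Such a witness need not be correct. For $\Sigma^0_1$ statements, normalization yields a correct one. Let
$$Z(t)=\mathsf{rec}(t,\mathsf{Nat},xy.\neg\mathsf{Nat}):\mathsf U_0.$$
This proposition says that $t$ is zero, since $0:Z(0)^+$ and $\mathsf N^-0:Z(\mathsf St)^-$.

**Theorem 15 (Witness extraction).** *In either system, let $f:\mathsf{Nat}\to\mathsf{Nat}$ be closed, and suppose*
$$\vdash t:(\exists n{:}\mathsf{Nat}.\,Z(f\,n)^\oplus)^\oplus.$$
*There is a term $r$, depending only on $f$, such that the normal form of $t\bowtie r$ contains a pair $(\bar n;p)$, where $\bar n$ is a numeral and $f\,\bar n\to^*0$.*

*Proof.* Write $P\rightsquigarrow B^-$ for the function type $(\exists\_{:}P.B)^-$. Let $E=\exists n{:}\mathsf{Nat}.\,Z(f\,n)$, and work in the context $\Gamma=(g:E\rightsquigarrow\mathsf{Nat}^-)$. Define
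$$
\begin{aligned}
q(m)&=\mathsf{rec}(m,\ \lambda^-h.\,h\,0,\ xy.\lambda^-h.\,\mathsf N^-0)&&:(Z(m)\rightsquigarrow\mathsf{Nat}^-)\rightsquigarrow Z(m)^-,\\
r&=\bigcirc^-\_.\,\lambda^-n.\,\bigcirc^-\_.\ q(f\,n)\,(\lambda^-p.\,g\,(n;p))&&:(\exists n{:}\mathsf{Nat}.\,Z(f\,n)^\oplus)^\ominus.
\end{aligned}
$$
Call a term *stuck* if it is normal, typable in $\Gamma$, not canonical, and different from $g$. The normal form of $t\bowtie r:\mathsf{Nat}^-$ is stuck. We show by induction that every stuck term $u$ contains a pair as required.

We may assume that no proper subterm of $u$ is stuck. By progress, some principal argument of $u$ is not canonical, so it is $g$. Thus $u$ is $g\,e$ or $e'\mathbin\#g$. In the second case $e'$ must be canonical, so $e'=(e;e'')$. Either way, we have a proper subterm $e:E$.

Since $e$ is not stuck, it is a pair $(\bar n;p)$. Since no subterm of $\bar n$ is stuck, $\bar n$ is a numeral. By Theorem 13, $f\,\bar n$ reduces to a numeral.

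Suppose that numeral is not $0$. Then $p:(\neg\mathsf{Nat})^+$, so $p=\mathsf N^+p'$ with $p':\mathsf{Nat}^-$. No canonical term has this type, and neither does $g$. So $p'$ is stuck, a contradiction. ∎

## 6 Conclusion

We have extended **confluence**, **subject reduction**, **strong normalization** and **canonicity** from second-order $\lambda^{\mathrm{PRK}}$ to two dependent type theories in which classical proofs run inside types. The predicative theory needs no restriction. The impredicative theory needs both (R1) and (R2), and together they suffice.

**Related work.** The closest work is [BF21, BF22], from which we take the four modes, the absurdity rules and the use of orthogonal pairs. Lengrand and Miquel [LM08] prove strong normalization for a symmetric classical version of $F_\omega$, whose types do not depend on proofs. Barthe, Hatcliff and Sørensen [BHS97] extend pure type systems with a double negation operator. Miquey [Miq19] combines control with dependent types by restricting the proofs on which types may depend. Our systems need no such restriction. Instead, a classical proof gives access to data only when it is applied to a weak refutation. Li and Ramsay [LR26] relate two-sided type systems to constructive bilateral logics with strong negation.

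Our model uses several established techniques. Realizability sets are a variant of $\Lambda$-sets [Alt93, MW98]. Normalization with large eliminations from an impredicative universe goes back to Werner [Wer94]. Interpreting raw syntax by a partial function is due to Streicher [Str91]. Separating small and large terms syntactically follows Miquel and Werner [MW03].

**Future work.** We have not treated general inductive families, cumulativity, or the annotations needed for a type-checking algorithm. We have also not extended the intuitionistic fragment of [BF22]. Finally, it would be of interest to remove the inaccessible cardinals from the normalization proof for the full system $\mathsf I$.
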